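\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\Tr{\mathrm{Tr}\,}
\def\Re{\mathrm{Re}\,}
\def\id{\mathrm{id}}
\def\diag{\mathrm{diag}}

\begin{document}
\baselineskip=16pt
\allowdisplaybreaks

\centerline{\LARGE A three lines proof of concavity of}
\medskip
\centerline{\LARGE matrix trace functions with positive maps}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Hiai's theorem on joint concavity/convexity of
$\Tr\bigl\{\Phi(A^p)^{1/2}\Psi(B^q)\Phi(A^p)^{1/2}\bigr\}^s$, where the linear maps
$\Phi$ and $\Psi$ are positive but need not be completely positive. Epstein's method of
Pick functions is replaced by one application of the three lines theorem to a finite sum
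of exponentials. Two elementary variational formulas then give all cases of the theorem.
The companion theorem on (anti-) norm functions with an operator mean follows as well.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:}
Primary 15A60, 47A30, 47A63

\bigskip\noindent
{\it Key words and phrases:}
Trace functions, positive linear maps, joint concavity, joint convexity,
three lines theorem, symmetric anti-norms, operator mean
\end{abstract}

\section*{Introduction}

This note concerns two functions of positive definite matrices $A$ and $B$:
\begin{itemize}
\item[(i)] $\Tr\bigl\{\Phi(A^p)^{1/2}\Psi(B^q)\Phi(A^p)^{1/2}\bigr\}^s$,
\item[(ii)] $\|\{\Phi(A^p)\,\sigma\,\Psi(B^q)\}^s\|_!$.
\end{itemize}
They depend on strictly positive linear maps $\Phi,\Psi$ and real numbers $p,q,s$, and
(ii) also on an operator mean $\sigma$ and a symmetric anti-norm $\|\cdot\|_!$. Our main
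object is (i).

Two instances of (i) date from 1973. Lieb \cite{Li} proved joint concavity of
$\Tr K^*A^pKB^{1-p}$ for $0\le p\le1$ by the maximum modulus principle (see also
\cite{Ru}), and Epstein \cite{Ep} proved concavity of $\Tr(K^*A^pK)^{1/p}$ for $0<p\le1$
by means of Pick functions. Hiai \cite{Hi1,Hi2} carried Epstein's method over to positive
maps. The main theorem of \cite{Hi2} (Theorem 1.1 in the arXiv numbering, which we
follow) states that (i) is jointly concave for
$$
0\le p,q\le1,\quad{1\over2}\le s\le{1\over p+q}
\qquad\mbox{and for}\qquad
-1\le p,q\le0,\quad{1\over p+q}\le s\le-{1\over2},
$$
and jointly convex when $s$ is replaced by $-s$ in either range. The ranges of $s$ were
later enlarged in \cite{Hi3}.

Shorter arguments are available for special maps. For congruences $K^*\cdot K$, the
variational method of Carlen and Lieb \cite{CL}, in the form given by Zhang \cite{Zha},
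reduces concavity to Lieb's theorem, and Kraus decompositions extend this reduction to
completely positive maps. There are interpolation proofs by Huang \cite{Hu1} for
congruences, and by Carlen and Zhang \cite{CZ} for a monotonicity version with Schwarz
maps. For maps that are merely positive, however, every proof known to us rests on
Epstein's method. This includes the recent work of Zhou \cite{Zho}, which strengthens the
theorem to Horn type inequalities but takes \cite[Theorem 2.1]{Hi3} as input. In that
method one continues the matrix inside the trace to the upper half-plane, confines its
spectrum to a sector, takes a power by analytic functional calculus, and finds the sign
of a second derivative from Nevanlinna's integral representation.

We replace all of these steps by the three lines argument of Lemma \ref{L-1.2}, and this
argument is our contribution. It follows the plan of Lieb's original proof, but the
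analytic function is arranged so that on the boundary $\Phi$ is applied only to positive
matrices. It is related to Beigi's interpolation argument for the sandwiched R\'enyi
divergence \cite{Be}, which M\"uller-Hermes and Reeb \cite{MR} showed to work for positive
maps. The other steps adapt known ideas. Lemma \ref{L-1.3} is the duality argument of
\cite{CL}. Lemma \ref{L-1.4} combines Zhang's variational formula with the compressions
used in \cite{Hu2,Zho}. Lemma \ref{L-1.5} is an inequality of Choi \cite{Ch}, which was
applied to negative exponents in \cite[Lemma 5]{Zho}. Passing through sums of smallest
eigenvalues is the majorization technique of \cite{Hi2,Hi3}. We prove each of these steps.

Section 1 contains the whole proof for (i). In Section 2, which is a supplement, we deduce
the theorem of \cite{Hi2} on (ii).

\section{Trace functions of extended Lieb type}

Let $\bM_n$ be the complex $n\times n$ matrices and $\bP_n$ the positive definite ones.
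A linear map $\Phi:\bM_n\to\bM_l$ is called positive if it preserves positive
semidefiniteness, and strictly positive if moreover $\Phi(\bP_n)\subset\bP_l$. For
$X\in\bP_l$ and $1\le k\le l$, the Ky Fan anti-norm $\|X\|_{\{k\}}$ is the sum of the $k$
smallest eigenvalues of $X$. Schatten norms are written $\|\cdot\|_r$, and $A^0=I$.

We study the function
\begin{equation}\label{F-1.1}
(A,B)\in\bP_n\times\bP_m\longmapsto
\Tr\bigl\{\Phi(A^p)^{1/2}\Psi(B^q)\Phi(A^p)^{1/2}\bigr\}^s.
\end{equation}
It is constant if $(p,q)=(0,0)$, so we exclude that case. The following statement contains
all four cases of \cite[Theorem 1.1]{Hi2}, which are those with
$1/2\le|s|\le1/|p+q|$.

\begin{thm}\label{T-1.1}
Let $\Phi:\bM_n\to\bM_l$ and $\Psi:\bM_m\to\bM_l$ be strictly positive linear maps, and
let either $0\le p,q\le1$ or $-1\le p,q\le0$.
\begin{itemize}
\item[\rm(1)] If $0<(p+q)s\le1$, then \eqref{F-1.1} is jointly concave.
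\item[\rm(2)] If $(p+q)s<0$, then \eqref{F-1.1} is jointly convex.
\end{itemize}
\end{thm}

The proof relies on three textbook facts (see \cite{Bh} for the last two).
\begin{itemize}
\item[(a)] {\it Three lines theorem.} If an entire function $g$ is bounded on the strip
$0\le\Re z\le1$ and $|g|\le c$ on both boundary lines, then $|g|\le c$ on the strip.
\item[(b)] {\it H\"older's inequality.} $\|XY\|_r\le\|X\|_{r_1}\|Y\|_{r_2}$ whenever
$r,r_1,r_2\in[1,\infty]$ and $1/r=1/r_1+1/r_2$.
\item[(c)] {\it Min-max principle.} The $j$th eigenvalue of a Hermitian matrix is monotone
in the matrix order. The $j$th largest singular value of a matrix does not increase under
multiplication by contractions.
\end{itemize}

The first lemma is the heart of the proof.

\begin{lemma}\label{L-1.2}
Let $\Phi:\bM_n\to\bM_l$ be a positive linear map and $0\le p\le1$. If $A=A_1+A_2$ and
$B=B_1+B_2$ with $A_j\in\bP_n$ and $B_j\in\bP_l$, then
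$$
\sum_{j=1}^2\Tr\Phi(A_j^p)B_j^{1-p}\le\Tr\Phi(A^p)B^{1-p}.
$$
\end{lemma}

\begin{proof}
The left-hand side is the value at $z=p$ of
\begin{equation}\label{F-1.2}
g(z):=\sum_{j=1}^2\Tr\Phi\bigl(A^{(p-z)/2}A_j^zA^{(p-z)/2}\bigr)\,
B^{(z-p)/2}B_j^{1-z}B^{(z-p)/2}.
\end{equation}
This is a finite linear combination of exponentials $e^{\lambda z}$ with real $\lambda$,
so it is entire and bounded on $0\le\Re z\le1$. By (a) it suffices to prove that
$|g|\le\Tr\Phi(A^p)B^{1-p}$ on the two boundary lines.

Let $z=it$ with $t$ real, and fix $j$. The argument of $\Phi$ in \eqref{F-1.2} is
$A^{p/2}UA^{p/2}$, where $U:=A^{-it/2}A_j^{it}A^{-it/2}$ is unitary. Take the spectral
decomposition $U=\sum_\nu\omega_\nu E_\nu$ and put $G_\nu:=\Phi(A^{p/2}E_\nu A^{p/2})$.
Then
$$
\Phi(A^{p/2}UA^{p/2})=\sum_\nu\omega_\nu G_\nu,\qquad
|\omega_\nu|=1,\quad G_\nu\ge0,\quad\sum_\nu G_\nu=\Phi(A^p).
$$
With $R:=B^{(it-p)/2}$, the Schwarz inequality for the trace gives
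$$
\bigl|\Tr G_\nu RB_j^{1-it}R\bigr|
=\bigl|\Tr\bigl(G_\nu^{1/2}RB_j^{1/2}\bigr)\bigl(B_j^{1/2-it}RG_\nu^{1/2}\bigr)\bigr|
\le{1\over2}\Tr G_\nu(RB_jR^*+R^*B_jR).
$$
Summing first over $\nu$ and then over $j$, we obtain
$$
|g(it)|\le{1\over2}\Tr\Phi(A^p)(RBR^*+R^*BR)=\Tr\Phi(A^p)B^{1-p}.
$$

The line $\Re z=1$ follows by symmetry. Indeed, the map $\Phi^*$ defined by
$\Tr\Phi^*(Y)X=\Tr\Phi(X)Y$ is positive too. Replacing $(\Phi,p,z)$ by $(\Phi^*,1-p,1-z)$
and interchanging the $A$'s with the $B$'s changes neither \eqref{F-1.2} nor the bound,
and it exchanges the two lines.
\end{proof}

\begin{lemma}\label{L-1.3}
If $\Phi:\bM_n\to\bM_l$ is a strictly positive linear map and $0<p\le1$, then
$A\in\bP_n\mapsto\Tr\Phi(A^p)^{1/p}$ is concave.
\end{lemma}

\begin{proof}
Choose $B_j:=\Phi(A_j^p)^{1/p}$ in Lemma \ref{L-1.2}. Together with (b) this yields
$$
\Tr B=\sum_{j=1}^2\Tr\Phi(A_j^p)B_j^{1-p}\le\Tr\Phi(A^p)B^{1-p}
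\le\bigl(\Tr\Phi(A^p)^{1/p}\bigr)^p(\Tr B)^{1-p}.
$$
Hence $\Tr B_1+\Tr B_2\le\Tr\Phi(A^p)^{1/p}$, that is, the function is superadditive.
Being homogeneous of degree one, it is concave.
\end{proof}

The next formula separates the two variables.

\begin{lemma}\label{L-1.4}
Let $X,Y\in\bP_l$, $0<p,q\le1$, $\gamma:=p+q$ and $1\le k\le l$. Then
$$
\bigl\|(X^{1/2}YX^{1/2})^{1/\gamma}\bigr\|_{\{k\}}
=\min_{V^*W=I_k}\biggl\{{p\over\gamma}\Tr(V^*XV)^{1/p}
+{q\over\gamma}\Tr(W^*YW)^{1/q}\biggr\},
$$
where $V$ and $W$ are $l\times k$ matrices.
\end{lemma}

\begin{proof}
Let $\mu_1\le\dots\le\mu_l$ be the eigenvalues of $(X^{1/2}YX^{1/2})^{1/\gamma}$, so that
the singular values of $Y^{1/2}X^{1/2}$ are $\mu_j^{\gamma/2}$. If $V^*W=I_k$, then $V$
and $W$ have rank $k$, so $P:=(V^*XV)^{1/2}$ and $Q:=(W^*YW)^{1/2}$ are invertible. The
matrices $S:=X^{1/2}VP^{-1}$ and $T:=Y^{1/2}WQ^{-1}$ are isometries, and
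$$
S^*(Y^{1/2}X^{1/2})^{-1}T=(QP)^{-1}.
$$
By (c), the $j$th smallest singular value of $QP$ is therefore at least
$\mu_j^{\gamma/2}$. Now (b) and the arithmetic-geometric mean inequality give
$$
\sum_{j=1}^k\mu_j\le\|QP\|_{2/\gamma}^{2/\gamma}
\le(\Tr P^{2/p})^{p/\gamma}(\Tr Q^{2/q})^{q/\gamma}
\le{p\over\gamma}\Tr P^{2/p}+{q\over\gamma}\Tr Q^{2/q}.
$$
To attain equality, put $D:=\diag(\mu_1,\dots,\mu_k)$ and take an $l\times k$ isometry $U$
with $X^{1/2}YX^{1/2}U=UD^\gamma$. Then $V:=X^{-1/2}UD^{p/2}$ and $W:=X^{1/2}UD^{-p/2}$
satisfy $V^*W=I_k$, $V^*XV=D^p$ and $W^*YW=D^q$.
\end{proof}

The last lemma converts negative exponents into positive ones.

\begin{lemma}\label{L-1.5}
Let $\Phi:\bM_n\to\bM_l$ be a strictly positive linear map. For $M\in\bP_n$ define the
strictly positive linear map $\Phi_M(X):=\Phi(M)^{-1}\Phi(MXM)\Phi(M)^{-1}$. Then
$\Phi(X^{-1})^{-1}\le\Phi_M(X)$ for all $X\in\bP_n$, with equality if $M=X^{-1}$.
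\end{lemma}

\begin{proof}
Take the spectral decomposition $X^{1/2}MX^{1/2}=\sum_\nu t_\nu E_\nu$. Then
$$
\begin{bmatrix}\Phi(X^{-1})&\Phi(M)\\\Phi(M)&\Phi(MXM)\end{bmatrix}
=\sum_\nu\begin{bmatrix}1&t_\nu\\t_\nu&t_\nu^2\end{bmatrix}
\otimes\Phi(X^{-1/2}E_\nu X^{-1/2})\ge0.
$$
The Schur complement $\Phi(MXM)-\Phi(M)\Phi(X^{-1})^{-1}\Phi(M)$ is thus positive
semidefinite, which is the inequality. Equality for $M=X^{-1}$ follows by substitution.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-1.1}.}\enspace
Put $F(A,B):=\bigl\{\Phi(A^p)^{1/2}\Psi(B^q)\Phi(A^p)^{1/2}\bigr\}^{1/(p+q)}$. We first
show that
\begin{equation}\label{F-1.3}
(A,B)\longmapsto\|F(A,B)\|_{\{k\}}\quad\mbox{is jointly concave for $1\le k\le l$}.
\end{equation}
By continuity in $(p,q)$ we may assume that $p$ and $q$ are both non-zero.

Let $p,q>0$. Lemma \ref{L-1.4} expresses $\|F(A,B)\|_{\{k\}}$ as the minimum over
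$V^*W=I_k$ of
$$
{p\over p+q}\Tr\{V^*\Phi(A^p)V\}^{1/p}+{q\over p+q}\Tr\{W^*\Psi(B^q)W\}^{1/q}.
$$
Each of these functions is concave by Lemma \ref{L-1.3}, applied to the strictly positive
maps $V^*\Phi(\cdot)V$ and $W^*\Psi(\cdot)W$. So is their minimum.

Let $p,q<0$. Then $F(A,B)=(X^{1/2}YX^{1/2})^{1/|p+q|}$, where by Lemma \ref{L-1.5}
$$
X:=\Phi(A^p)^{-1}\le\Phi_M(A^{-p}),\qquad Y:=\Psi(B^q)^{-1}\le\Psi_N(B^{-q})
$$
for all $M\in\bP_n$ and $N\in\bP_m$, with equalities for $M=A^p$ and $N=B^q$. The
eigenvalues of $X^{1/2}YX^{1/2}$ are also those of $Y^{1/2}XY^{1/2}$, so by (c) they are
non-decreasing in both $X$ and $Y$. Hence $\|F(A,B)\|_{\{k\}}$ is the minimum over $M,N$
of the corresponding functions for $(\Phi_M,\Psi_N,-p,-q)$. These are concave by the
previous case, and \eqref{F-1.3} is proved.

Now put $r:=(p+q)s$, so that \eqref{F-1.1} is $\Tr F(A,B)^r$. Let $f(x):=x^r$ in case (1)
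and $f(x):=-x^r$ in case (2). In both cases $f$ is increasing and concave on $(0,\infty)$,
and we must show that $\Tr f(F(A,B))$ is concave. Let $\alpha_j,\beta_j,\mu_j$ be the
eigenvalues, in increasing order, of $F$ at $(A_1,B_1)$, at $(A_2,B_2)$ and at
$\theta(A_1,B_1)+(1-\theta)(A_2,B_2)$, where $0<\theta<1$. Put
$\delta_j:=\theta\alpha_j+(1-\theta)\beta_j-\mu_j$ and $c_j:=f'(\mu_j)$. Then
$\sum_{j\le k}\delta_j\le0$ for every $k$ by \eqref{F-1.3}, and
$c_1\ge\dots\ge c_l\ge c_{l+1}:=0$. Since $f$ lies below its tangent lines,
\begin{equation}\label{F-1.4}
\sum_{j=1}^l\bigl\{\theta f(\alpha_j)+(1-\theta)f(\beta_j)-f(\mu_j)\bigr\}
\le\sum_{j=1}^lc_j\delta_j
=\sum_{k=1}^l(c_k-c_{k+1})\sum_{j=1}^k\delta_j\le0.
\end{equation}
This proves both (1) and (2).\qed

\section{Norm functions with an operator mean}

The theorem on (ii), \cite[Theorem 2.2]{Hi2}, was proved there by a second use of
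Epstein's method. We derive it from \eqref{F-1.3} instead.

An operator mean \cite{KA} has the form
$X\,\sigma\,Y=X^{1/2}\varphi(X^{-1/2}YX^{-1/2})X^{1/2}$ on $\bP_l\times\bP_l$, where
$\varphi$ is a positive operator monotone function with $\varphi(1)=1$. It is smooth,
positively homogeneous, monotone and jointly concave, and
$X\,\sigma^*\,Y:=(X^{-1}\,\sigma\,Y^{-1})^{-1}$ is again an operator mean. A symmetric
anti-norm is a continuous non-negative functional on the positive semidefinite matrices
that is positively homogeneous, superadditive and invariant under unitary conjugation. We
quote two results of Bourin and Hiai.
\begin{itemize}
\item[(d)] If $\|X\|_{\{k\}}\ge\|Y\|_{\{k\}}$ for all $k$, then $\|X\|_!\ge\|Y\|_!$ for
every symmetric anti-norm \cite[Lemma 4.2]{BH1}.
\item[(e)] For a unitarily invariant norm $\|\cdot\|$, the functional $\|X^{-1}\|^{-1}$ on
$\bP_l$ extends to a symmetric anti-norm \cite[Proposition 4.6]{BH2}.
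\end{itemize}

\begin{thm}\label{T-2.1}
Let $\Phi,\Psi,p,q$ be as in Theorem \ref{T-1.1} and let $\sigma$ be an operator mean. Let
$\gamma$ be whichever of $p,q$ has the larger absolute value, and assume that
$0<\gamma s\le1$. Put $H(A,B):=\Phi(A^p)\,\sigma\,\Psi(B^q)$.
\begin{itemize}
\item[\rm(1)] $\|H(A,B)^s\|_!$ is jointly concave for every symmetric anti-norm.
\item[\rm(2)] $\|H(A,B)^{-s}\|^{-1}$ is jointly concave, and so $\|H(A,B)^{-s}\|$ is
jointly convex, for every unitarily invariant norm.
\end{itemize}
\end{thm}

\begin{proof}
For $Z\in\bP_{n+m}$ with diagonal blocks $X\in\bP_n$ and $Y\in\bP_m$, define
$$
\Gamma(Z):=\begin{cases}
\Phi(X)\,\sigma\,\Psi(Y)&\mbox{if $\gamma>0$},\\
\Phi(X^{-1})^{-1}\,\sigma^*\,\Psi(Y^{-1})^{-1}&\mbox{if $\gamma<0$}.
\end{cases}
$$
By Lemma \ref{L-1.5}, $\Phi(X^{-1})^{-1}$ and $\Psi(Y^{-1})^{-1}$ are minima of linear maps
and hence operator concave. Thus $\Gamma$ is smooth, positively homogeneous and operator
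concave. Its derivative $\Theta$ at any point $Z_0$ therefore satisfies
$\Theta(Z_0)=\Gamma(Z_0)$ and $\Theta(Z)\ge\Gamma(Z)>0$ for all $Z\in\bP_{n+m}$. In
particular, the complex linear extension of $\Theta$ is strictly positive. With
$a:=|\gamma|$, it follows from (c) that
$$
h(C):=\|\Gamma(C^a)^{1/a}\|_{\{k\}}=\min_\Theta\|\Theta(C^a)^{1/a}\|_{\{k\}},
\qquad C\in\bP_{n+m}.
$$
So $h$ is concave by \eqref{F-1.3} for the data $(\Theta,\id,a,0)$. It is also
non-decreasing, since a positive concave function cannot decrease along a half-line.
Substitute $C=A^{p/\gamma}\oplus B^{q/\gamma}$, which is operator concave in $(A,B)$
because both exponents lie in $[0,1]$. We find that
$h(C)=\|H(A,B)^{1/\gamma}\|_{\{k\}}$ is jointly concave for every $k$.

The summation \eqref{F-1.4}, with $f(x)=x^{\gamma s}$ and stopped at any index, now shows
that all Ky Fan anti-norms of $H(A,B)^s$ are jointly concave. Let $D_1,D_2,D$ be the
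diagonal matrices of the increasingly ordered eigenvalues of $H^s$ at two points and at
their convex combination with weights $\theta,1-\theta$. By (d) and superadditivity,
$$
\|D\|_!\ge\|\theta D_1+(1-\theta)D_2\|_!\ge\theta\|D_1\|_!+(1-\theta)\|D_2\|_!.
$$
This is (1), and (2) follows from (1) and (e).
\end{proof}

\section*{Concluding remarks}

The statements above are known, and what we offer is the proof. The argument for Theorem
\ref{T-1.1} assumes neither Lieb's nor Epstein's theorem. It needs no integral
representation, no differentiation of matrix functions, and not even operator monotonicity
or concavity of $x^p$. Complex analysis enters only through (a).

The last paragraph of the proof of Theorem \ref{T-2.1} applies to \eqref{F-1.3} as well.
Hence Theorem \ref{T-1.1}\,(1) holds with any symmetric anti-norm in place of the trace,
and by (e), Theorem \ref{T-1.1}\,(2) holds with any unitarily invariant norm when
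$-1\le(p+q)s<0$. This extension was asked for in \cite[Section 5]{Hi2}. It is already
contained in the inequalities of \cite{Zho}, but is obtained here without Epstein's method.

\end{document}
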